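\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algor}[theorem]{Algorithm}

\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\ALCH}{\ensuremath{\mathcal{ALCH}}}
\newcommand{\ALCHQ}{\ensuremath{\mathcal{ALCHQ}}}
\newcommand{\ALCSCC}{\ensuremath{\mathcal{ALCSCC}}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\dvd}{\mathrel{\mathsf{dvd}}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
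\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nat}{\mathbb{N}}

\title{A Short Proof for Query Entailment in Description Logics\\
with Global and Local Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baader, Bednarczyk, and Rudolph proved that conjunctive query entailment over finite models is \ExpTime-complete for the description logic \ALCSCC{} with ABoxes and restricted global cardinality constraints (ERCBoxes). We give a short, self-contained proof. It pairs one operation on queries, which clips off a leaf variable, with one operation on models, which squares the domain. Squaring preserves all local and global constraints, and it forces a match of a query to yield a match of a smaller query. An induction on the number of variables then replaces unravelling, blocking, the repair of cardinalities, and the spoiler technique. The algorithm is a type elimination, and it decides ABox consistency as a special case.
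\end{abstract}

\section{Introduction}

Description Logics (DLs) \cite{BHLS17} describe an application domain through concepts, which denote sets of individuals, and roles, which denote binary relations. Many domains also call for counting. The DL \ALCSCC{} of Baader \cite{Baa17} offers \emph{local} constraints, which compare numbers of role successors of one individual. For instance,
\[
\mathit{Ward}\sqsubseteq\suc\big(|\mathit{patient}|<5\cdot|\mathit{staff}\cap\mathit{Nurse}|\big)
\]
says that each ward has fewer than five patients per nurse. \emph{Global} constraints, as studied by Baader and Ecke \cite{BE17}, compare the sizes of whole concepts, as in
\[
|\mathit{Nurse}|-2\cdot|\mathit{Doctor}|\geq 100.
\]
Positive Boolean combinations of such inequalities, with non-negative right-hand sides, are called ERCBoxes. For the counts to be meaningful, only finite interpretations are admitted.

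Baader, Bednarczyk, and Rudolph \cite{BBR20} showed that conjunctive query entailment from \ALCSCC{} ABoxes and ERCBoxes is \ExpTime-complete. Their proof has three parts. First, ABox consistency is decided by eliminating augmented types, following \cite{Baa17,BE17,Baa19}. Second, a countermodel is unravelled, made finite again by blocking, and then repaired by duplicating elements, since the previous steps may violate the ERCBox. Third, entailment is reduced to consistency by means of the fork rewritings, splittings, spoilers, and super-spoilers of Lutz \cite{Lut08}. Bednarczyk \cite{Bed21} and Bednarczyk and Rudolph \cite{BR23} later developed this approach for a whole class of ``locally-forward'' DLs and extended it to unions of queries. Their treatment again combines locally forest-like models, the spoiler reduction, and a separate satisfiability procedure. We know of no other route to the theorem.

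Here we prove the theorem (Theorem~\ref{thm:main}) directly, together with the consistency result on which it rested. The idea is as follows. If a match sends all predecessors of a leaf variable to one element, then the leaf can be \emph{clipped}, that is, replaced by a concept. Clipping steps commute, so only linearly many concepts ever arise. To make the predecessors coincide, we \emph{square} the model: its new elements are pairs $(d,e)$, to be read as ``$e$, reached from $d$''. Away from the ABox, all predecessors of $(d,e)$ are copies of $d$. A match in the square thus projects to a match in which a leaf can be clipped. Moreover, every element receives the same number of copies, so the ERCBox is never violated. For a query with $n$ variables, $n$ squarings remove all matches. No infinite structure and no notion of forest-shaped match is needed.

Several ingredients come from earlier work. Clipping is a form of rolling-up \cite{HT00}, and a step that removes a leaf and merges its predecessors is used by Eiter et al.~\cite{EOSTX12} for Horn DLs. That polynomially many concepts suffice is Lutz's insight \cite{Lut08}, obtained there from maximal fork rewritings. The knot approach \cite{ELOS09} is an earlier spoiler-free method, for \ALCH{} over unrestricted models. Our square is a padded variant of the line digraph \cite{HN60}. Elements that remember a bounded history also underlie the Rosati cover \cite{BGO14} and the blocking of \cite{BBR20}, and cyclically arranged witnesses are familiar from \cite{GKV97}. Interleaving type elimination with linear programming is due to \cite{BE17}, and scaling a solution to make room for successors follows \cite{Baa19,BBR20}. What we add is the commutation argument (Lemma~\ref{lem:few}) and the induction that plays clipping against squaring (Lemmas~\ref{lem:square} and~\ref{lem:sound}).

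The upper bound uses just two outside results: linear programming is in polynomial time \cite{GLS88}, and solvable integer programs have small solutions \cite{Pap81}. The results of \cite{BBR20} on the larger logic $\ALCSCC^{++}$ are not treated here.

\section{The logic \ALCSCC}

We recall the setting of \cite{BBR20}. The finite sets $N_C$ of concept names and $N_R$ of role names are part of the input. Numbers are coded in binary, and ``exponential'' means bounded by $2$ to a polynomial in the size of the input.

\begin{definition}[\ALCSCC]
\emph{Concepts} are built from concept names using $\neg,\sqcap,\sqcup$ and \emph{successor expressions} $\suc(\mathit{Con})$. Here $\mathit{Con}$ has one of the forms
\[
s=s',\qquad s\subseteq s',\qquad k=\ell,\qquad k<\ell,\qquad N\dvd\ell .
\]
The \emph{set terms} $s,s'$ are built from role names, concepts, $\emptyset$, and $\mathcal U$ using $\cap$, $\cup$, and complement. The expressions $k,\ell$ are built from integers and cardinalities $|s|$ using addition and multiplication by integers. Finally, $N$ is an integer and $\dvd$ denotes divisibility.

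An \emph{interpretation} $\I$ has a \emph{finite} non-empty domain and interprets concept names by sets, role names by binary relations, and individual names by elements. We call $e$ a \emph{successor} of $d$ if $(d,e)\in r^\I$ for some $r\in N_R$. The Boolean connectives have their usual meaning. An element $d$ belongs to $\suc(\mathit{Con})^\I$ if $\mathit{Con}$ holds when the universe $\mathcal U$ is the set of successors of $d$, each role name $r$ is the set of its $r$-successors, and each concept $C$ is the set of its successors in $C^\I$.
\end{definition}

\begin{definition}[Knowledge bases and queries]
An \emph{ABox} is a finite set of assertions $C(a)$ and $r(a,b)$, where $a,b$ are individual names. Distinct names may denote the same element. An \emph{ERCBox} is a positive Boolean combination of inequalities
\begin{equation}\label{eq:ineq}
N_1|C_1|+\dots+N_k|C_k|\geq M\qquad(N_1,\dots,N_k\in\mathbb Z,\ M\in\Nat),
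\end{equation}
where $|C|$ is interpreted as $|C^\I|$. A \emph{knowledge base} $\K=(\A,\R)$ consists of an ABox and an ERCBox.

A (Boolean) \emph{conjunctive query} $q$ is a finite set of concept atoms $C(x)$ and role atoms $r(x,y)$, where $x,y$ are variables and $C$ is an arbitrary concept. A \emph{match} of $q$ in $\I$ is an assignment of elements to the variables that makes all atoms true. We write $\K\models q$ if $q$ has a match in every model of $\K$.
\end{definition}

TBoxes are covered, since $C\sqsubseteq C'$ is the inequality $-|C\sqcap\neg C'|\geq 0$. We assume that $\A$ mentions some individual, adding an assertion $(A\sqcup\neg A)(a)$ if necessary. Since $\K\models q$ holds iff $\K$ entails each connected component of $q$, we also assume that $q$ is non-empty and connected. For the rest of the paper, we fix $\K=(\A,\R)$ and $q$, and let $n$ be the number of variables of $q$.

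\section{Clipping conjunctive queries}

If a query contains an atom $r(y,x)$, we call $y$ a \emph{predecessor} of $x$. A \emph{leaf} is a variable that has a predecessor but is not a predecessor of any variable, including itself. We fix linear orders on variables, role names, and concepts.

\begin{definition}[Clipping]
Let $x$ be a leaf of a query $p$. Let $r_1,\dots,r_k$ list, in order, the role names in atoms $r(y,x)\in p$, and let $C_1,\dots,C_\ell$ list the concepts in atoms $C(x)\in p$. Put
\[
E:=\suc\big(0<|r_1\cap\dots\cap r_k\cap C_1\cap\dots\cap C_\ell|\big).
\]
The query $p/x$ results from deleting all atoms that contain $x$, renaming all predecessors of $x$ to the least one $y$ among them, and adding the atom $E(y)$. We say that this step \emph{clips} $x$ and \emph{creates} $E$. A \emph{rewriting} is a query obtained from $q$ by zero or more clipping steps.
\end{definition}

\begin{example}
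The query $\{r(x,z),\,s(y,z),\,A(z),\,r(y,v)\}$ has the leaves $z$ and $v$. Clipping $z$ creates $E=\suc(0<|r\cap s\cap A|)$, and clipping $v$ creates $F=\suc(0<|r|)$. If $x$ is less than $y$, performing both steps in either order gives $\{E(x),F(x)\}$.
\end{example}

Clipping contracts a leaf and its neighbours to one variable, so every rewriting is non-empty and connected. Each step reduces the number of variables, and it moves role names and concepts into the new atom without duplicating them. Hence there are at most exponentially many rewritings, each of polynomial size, and they can be listed in exponential time.

\begin{lemma}\label{lem:clip}
Let $x$ be a leaf of $p$, and let $\I$ be an interpretation.
\begin{enumerate}
\item If $p/x$ has a match in $\I$, then so does $p$.
\item If a match of $p$ in $\I$ sends all predecessors of $x$ to the same element, then $p/x$ has a match in $\I$.
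\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d$ be the image of $y$. Send all predecessors of $x$ to $d$, send $x$ to a successor witnessing $d\in E^\I$, and keep the other images. (2) The image of $x$ witnesses that the common image of its predecessors is in $E^\I$. So the match restricts to a match of $p/x$.
\end{proof}

The exponential time bound rests on the next lemma.

\begin{lemma}\label{lem:few}
All clipping sequences that start from $q$, taken together, create at most $n$ concepts.
\end{lemma}

\begin{proof}
Let $\Gamma(p)$ be the set of concepts created in sequences starting from $p$. It is empty if $p$ has no leaf. Otherwise, fix a leaf $x$ whose clipping creates $E$. By induction on the number of variables, it suffices to show $\Gamma(p)\subseteq\{E\}\cup\Gamma(p/x)$.

Consider two distinct leaves $x,z$ of any query $p'$. Neither is a predecessor of the other. Clipping one of them therefore leaves the atoms containing the other unchanged, except that predecessors may be renamed. So the other remains a leaf, and clipping it still creates the same concept. Moreover, $(p'/x)/z=(p'/z)/x$. Indeed, both queries are obtained by deleting the atoms with $x$ or $z$, merging the predecessors of $x$, merging those of $z$, and adding the two new atoms, with each merged class named by its least variable.

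Now take any sequence starting from $p$. The variable $x$ stays a leaf until it is clipped, so we can append a step clipping $x$ if there is none. By commutation, this step can be moved to the front without changing the set of created concepts. The inclusion follows.
\end{proof}

\section{Decidable querying for \ALCSCC}

We first extract a certificate from a countermodel. We then turn any certificate back into a countermodel, and finally show how to search for certificates.

\subsection{Types and certificates}

Let $\M$ consist of all concepts that occur in $\K$ or in a rewriting, together with their subconcepts, including those inside successor expressions. By Lemma~\ref{lem:few}, $\M$ has polynomial size. A \emph{type} is a set $t\subseteq\M$ that respects the Boolean connectives: for $\neg C\in\M$ we have $\neg C\in t$ iff $C\notin t$, and correspondingly for $\sqcap$ and $\sqcup$.

\begin{definition}[Stars and graphs]
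A \emph{star over} a set $T$ of types is a finite multiset of pairs $(P,t)$ with $\emptyset\neq P\subseteq N_R$ and $t\in T$. To evaluate $\mathit{Con}$ on a star, let $\mathcal U$ be the set of occurrences of pairs, let $r$ be the set of those with $r\in P$, and let $C$ be the set of those with $C\in t$. The star \emph{fits} a type $t'$ if, for every $\suc(\mathit{Con})\in\M$, it satisfies $\mathit{Con}$ iff $\suc(\mathit{Con})\in t'$.

A \emph{graph} consists of a finite set of nodes, a type $\tp(d)$ for each node $d$, a label $\rho(d,e)\subseteq N_R$ for each pair of nodes, and a node for each individual name in $\A$. Pairs with a non-empty label are \emph{edges}. Assertions and query atoms are evaluated by reading $C(d)$ as $C\in\tp(d)$ and $r(d,e)$ as $r\in\rho(d,e)$. The \emph{star of $d$} has one occurrence of $(\rho(d,e),\tp(e))$ for each edge $(d,e)$. The graph is \emph{coherent} if the star of every node fits the type of that node.
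\end{definition}

An interpretation $\I$ yields a coherent graph by $\tp(d)=\{C\in\M\mid d\in C^\I\}$ and $\rho(d,e)=\{r\mid(d,e)\in r^\I\}$. Conversely, given a coherent graph, put $A^\I=\{d\mid A\in\tp(d)\}$ and $r^\I=\{(d,e)\mid r\in\rho(d,e)\}$. Then $d\in C^\I$ iff $C\in\tp(d)$, by induction on $C\in\M$. The Boolean cases hold by the definition of types. For $C=\suc(\mathit{Con})$, the induction hypothesis shows that $\mathit{Con}$ has the same value on the successors of $d$ as on the star of $d$, and this star fits $\tp(d)$. \emph{We therefore identify interpretations with coherent graphs.}

A \emph{weighting} $w$ assigns a non-negative rational to each type, and its \emph{support} is $\{t\mid w(t)>0\}$. It \emph{solves} an inequality or an ERCBox if the latter is true when each $|C|$ is read as $\sum_{t\ni C}w(t)$. Thus an interpretation satisfies $\R$ iff the weighting that counts its elements of each type solves $\R$. Since $M\geq0$ in \eqref{eq:ineq}, we have the following.

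\begin{observation}\label{obs:scale}
The solutions of an inequality \eqref{eq:ineq} are closed under addition. In particular, every positive integer multiple of a solution of $\R$ solves $\R$.
\end{observation}

\begin{definition}[Certificate]
A type is \emph{forbidden} if it contains all concepts $C$ with $C(x)\in p$, for some rewriting $p$ without role atoms. (Being connected, such a $p$ has a single variable $x$.) A \emph{core} is a graph, not necessarily coherent, in which every node is named by an individual of $\A$, the ABox $\A$ is true, and no rewriting has a match. A \emph{certificate} consists of a core $\D$ and an integer solution $w$ of $\R$ whose support $T$ satisfies:
\begin{enumerate}
\item[(C1)] each $t\in T$ is not forbidden, and some star over $T$ fits $t$;
\item[(C2)] for each node $d$ of $\D$, we have $\tp(d)\in T$, and some star over $T$ fits $\tp(d)$ and contains the star of $d$ in $\D$.
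\end{enumerate}
\end{definition}

\begin{lemma}[Completeness]\label{lem:complete}
If $\K\not\models q$, then there is a certificate.
\end{lemma}

\begin{proof}
Let $\I$ be a model of $\K$ without a match of $q$. By Lemma~\ref{lem:clip}(1), no rewriting has a match in $\I$. So no element has a forbidden type, and the subgraph $\D$ induced by the named elements is a core. Let $w$ count the elements of each type. The stars of the elements of $\I$ witness (C1) and (C2).
\end{proof}

\subsection{The construction of finite countermodels}

By a \emph{cycle} we mean a closed directed walk of positive length.

\begin{definition}
A coherent graph $\G$ together with a set $B$ of its nodes is \emph{tame} if
\begin{enumerate}
\item[(T1)] $\G$ is a model of $\K$, and no node has a forbidden type;
\item[(T2)] $B$ contains all named nodes, no edge enters $B$ from outside, and no rewriting has a match that lies entirely in $B$;
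\item[(T3)] no cycle of length at most $n$ lies outside $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tame}
If there is a certificate $(\D,w)$, then there is a tame pair $(\G,B)$.
\end{lemma}

\begin{proof}
Choose stars as in (C1) and (C2), and let $L$ bound their sizes and the number of nodes of $\D$. Take $n+1$ disjoint \emph{layers}, indexed modulo $n+1$, each with $2L\cdot w(t)$ nodes of every type $t$. Identify the nodes of $\D$ with distinct nodes of the same types in layer $0$, and move these nodes out of the layer into $B$. Each layer retains at least $L$ nodes of every type in the support of $w$.

Inside $B$, use the edges and names of $\D$. Complete the star of each $d\in B$ to the star chosen for $d$, by edges to distinct nodes of layer $0$. Give each node of layer $i$ the star chosen for its type, by edges to distinct nodes of layer $i+1$. By the choice of $L$, enough targets of each type are available.

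The resulting graph is coherent and has no node of a forbidden type. It has $2L(n+1)\cdot w(t)$ nodes of type $t$, so it satisfies $\R$ by Observation~\ref{obs:scale}. As $\D$ is a core and no edge enters $B$ from a layer, $\A$ and (T2) hold. The length of any cycle outside $B$ is a multiple of $n+1$, which gives (T3).
\end{proof}

The query may still match in this model, because a node can have unrelated predecessors. Squaring separates them.

\begin{lemma}[Squaring]\label{lem:square}
For every tame $(\G,B)$, there are a tame $(\G',B')$ and a map $h$ from the nodes of $\G'$ to those of $\G$ such that
\begin{enumerate}
\item $h$ preserves types and sends edges to edges with the same label, and
\item if $(u_1,v)$ and $(u_2,v)$ are edges of $\G'$ with $v\notin B'$, then $h(u_1)=h(u_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of nodes of $\G$. The nodes of $\G'$ are all pairs in $\Delta\times\Delta$, and we put
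\[
h(c,d):=d,\qquad \tp(c,d):=\tp(d),\qquad B':=\Delta\times B.
\]
For each edge $(d,e)$ of $\G$ and each $c\in\Delta$, draw an edge with label $\rho(d,e)$
\[
\text{from }(c,d)\text{ to }
\begin{cases}
(c,e)&\text{if }e\in B,\\
(d,e)&\text{if }e\notin B.
\end{cases}
\]
Fix some $c_0\in\Delta$. An individual name that denotes $d$ in $\G$ denotes $(c_0,d)$ in $\G'$.

Property (1) is immediate. For (2), every edge into a node $(d,e)$ with $e\notin B$ starts at a node of the form $(c,d)$, whose image is $d$.

It remains to check tameness. The map $h$ is a bijection from the successors of $(c,d)$ onto those of $d$. So these two nodes have the same star, and $\G'$ is coherent. The number of nodes of each type is multiplied by $|\Delta|$, so no forbidden type appears and $\R$ holds by Observation~\ref{obs:scale}. The ABox holds because $\{c_0\}\times B$ induces a copy of $B$ that contains the named nodes. Finally, $B'=h^{-1}(B)$. By (1), an edge entering $B'$, a match inside $B'$, or a short cycle outside $B'$ would project to one of the same kind for $(\G,B)$. Thus (T2) and (T3) hold.
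\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If there is a certificate, then $\K\not\models q$.
\end{lemma}

\begin{proof}
Take $(\G_0,B_0)$ from Lemma~\ref{lem:tame}, and obtain $(\G_{j+1},B_{j+1})$ from $(\G_j,B_j)$ by Lemma~\ref{lem:square}. We show by induction on $j$:
\begin{quote}
\emph{No rewriting with at most $j$ variables has a match in $\G_j$.}
\end{quote}
For $j=n$, this says in particular that the model $\G_n$ of $\K$ has no match of $q$.

The case $j=0$ is vacuous. Suppose that a rewriting $p$ with at most $j+1$ variables has a match $\pi$ in $\G_{j+1}$. Since no node has a forbidden type, $p$ contains a role atom. By (T2), $\pi$ sends some variable outside $B_{j+1}$. Starting from this variable, follow role atoms forwards for as long as possible. By (T2), all variables visited are sent outside $B_{j+1}$. No variable is visited twice, since the first repetition would give a cycle of length at most $n$, contrary to (T3). So we stop at a variable $x$ with $\pi(x)\notin B_{j+1}$ that has no outgoing role atom. As $p$ is connected and contains a role atom, $x$ is a leaf.

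By Lemma~\ref{lem:square}, $h\circ\pi$ is a match of $p$ in $\G_j$ that sends all predecessors of $x$ to the same node. By Lemma~\ref{lem:clip}(2), $p/x$ has a match in $\G_j$. But $p/x$ is a rewriting with at most $j$ variables, which contradicts the induction hypothesis.
\end{proof}

\subsection{Finding certificates in exponential time}

The models $\G_j$ serve only to prove soundness. The algorithm searches for a certificate and never builds them. To find stars, it uses the following bound of Papadimitriou \cite{Pap81}. Let $A\boldsymbol z=\boldsymbol b$ be a system of $m$ equations in $g$ unknowns, where all entries of $A$ and $\boldsymbol b$ are integers of absolute value at most $\alpha$. If it has a solution in $\Nat^g$, then it has one whose components are at most $H:=g(m\alpha)^{2m+1}$.

\begin{lemma}\label{lem:star}
Given a type $t$, a set $T$ of types, and a star $S$ over $T$ of polynomial size, one can decide in exponential time whether some star over $T$ fits $t$ and contains $S$.
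\end{lemma}

\begin{proof}
For each possible pair $(P,t')$ with $t'\in T$, take an unknown over $\Nat$ that says how many occurrences of this pair are added to $S$. The cardinality of any set term is then a constant plus a sum of unknowns.

For each $\suc(\mathit{Con})\in\M$, the type $t$ demands either $\mathit{Con}$ or its negation. Each demand is a disjunction of linear equations, using fresh unknowns $u,v$ over $\Nat$:
\begin{itemize}
\item $s\subseteq s'$ and $s=s'$ say that the difference, respectively the symmetric difference, has cardinality $0$, so they reduce to the form $k=\ell$.
\item $k<\ell$ becomes $k+1+u=\ell$, and its negation becomes $k=\ell+u$. The negation of $k=\ell$ is $k<\ell\vee\ell<k$.
\item For $N\neq0$, both $N\dvd\ell$ and its negation are disjunctions of equations $\ell=N(u-v)+i$ with $0\leq i<|N|$. The constraint $0\dvd\ell$ means $\ell=0$.
\end{itemize}
Choosing one disjunct per demand gives exponentially many systems $A\boldsymbol z=\boldsymbol b$, and we must decide whether one of them is solvable over $\Nat$. In each of them $m\leq|\M|$ is polynomial, while $g$ and $\alpha$, and hence $H$, are at most exponential. By Papadimitriou's bound, the system is solvable iff $\boldsymbol b$ can be reached from $\boldsymbol 0$ by repeatedly adding columns of $A$ without leaving the box $[-g\alpha H,\,g\alpha H]^m$. This box has exponentially many integer points, so a graph search decides the question.
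\end{proof}

\begin{algor}\label{alg}
Go through all cores $\D$ and all sets $\R'$ of inequalities of $\R$ such that $\R$ evaluates to true when exactly the members of $\R'$ are true. For each such choice:
\begin{enumerate}
\item Let $T$ be the set of all types that are not forbidden.
\item As long as some $t\in T$ fails one of the following tests, remove it from $T$:
\begin{enumerate}
\item some star over $T$ fits $t$;
\item some weighting $w_t$ with $w_t(t)\geq1$ and support contained in $T$ solves all inequalities in $\R'$.
\end{enumerate}
\item If (C2) holds for $\D$ and the remaining set $T$, the algorithm \emph{succeeds}.
\end{enumerate}
\end{algor}

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg} succeeds iff there is a certificate.
\end{lemma}

\begin{proof}
Given a certificate $(\D,w)$, let $\R'$ be the set of inequalities of $\R$ that $w$ solves. Initially, $T$ contains the support of $w$. As long as it does, every type in this support passes test~(a) by (C1) and passes test~(b) with $w_t=w$. So none of these types is ever removed, and (C2) holds at the end.

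Conversely, suppose that the algorithm succeeds with $\D$, $\R'$, and $T$. Then (C1) and (C2) hold for $T$, and $T\neq\emptyset$ because $\D$ has a node. Let $w$ be $\sum_{t\in T}w_t$, multiplied by a common denominator. Its support is exactly $T$. By Observation~\ref{obs:scale}, it solves all inequalities in $\R'$, and hence it solves the positive combination $\R$. So $(\D,w)$ is a certificate.
\end{proof}

\begin{theorem}\label{thm:main}
Conjunctive query entailment from \ALCSCC{} ABoxes, TBoxes, and ERCBoxes is \ExpTime-complete, for both unary and binary coding of numbers.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:complete}, \ref{lem:sound}, and~\ref{lem:alg}, Algorithm~\ref{alg} succeeds iff $\K\not\models q$. Since $\M$ has polynomial size, there are exponentially many types, and a graph all of whose nodes are named is described by polynomially many bits. We can therefore list all forbidden types and all cores in exponential time, by trying all rewritings and all variable assignments. There are exponentially many sets $\R'$, and each run of Step~2 performs exponentially many tests. Test~(a) and Step~3 take exponential time by Lemma~\ref{lem:star}. Test~(b) asks for a rational solution of a system of linear inequalities of exponential size, which is decidable in time polynomial in that size \cite{GLS88}.

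For the lower bound, satisfiability of an \ALC{} concept $C$ w.r.t.\ a TBox is \ExpTime-hard, and finite models suffice for it \cite{BHLS17}. Write $\exists r.C'$ as $\suc(0<|r\cap C'|)$ and $\forall r.C'$ as $\neg\exists r.\neg C'$. Then $C$ is unsatisfiable iff the TBox together with $C(a)$ entails $\{(A\sqcap\neg A)(x)\}$.
\end{proof}

We also recover the consistency theorem and the result on \ALCHQ{} from \cite{BBR20}, as well as the extension to unions from \cite{Bed21,BR23}.

\begin{corollary}
The following problems are \ExpTime-complete:
\begin{enumerate}
\item consistency of \ALCSCC{} ABoxes w.r.t.\ ERCBoxes;
\item finite entailment of conjunctive queries from \ALCHQ{} TBoxes and ABoxes;
\item entailment of unions of conjunctive queries from \ALCSCC{} ABoxes and ERCBoxes.
\end{enumerate}
\end{corollary}

\begin{proof}
Hardness follows as above. For (1), $\K$ is consistent iff it does not entail $\{(A\sqcap\neg A)(x)\}$. For (2), number restrictions are successor expressions, and a role inclusion $r\sqsubseteq s$ says that every element satisfies $\suc(r\subseteq s)$. For (3), a model refutes a union iff it refutes some connected component of each disjunct. Try the exponentially many choices of components. For each choice, let $n$ be their total number of variables, and take as rewritings those of all chosen components. The proof then applies unchanged.
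\end{proof}

\section{Conclusion}

The \ExpTime{} bound for querying \ALCSCC{} with ERCBoxes comes down to two facts: clipping steps commute, and each squaring of a model allows one more leaf to be clipped. The model construction uses little about the logic. It needs that the concepts true at an element are determined by its concept names and its star, and that global constraints survive multiplication of all cardinalities by a positive integer. Inverse roles violate the first property, while nominals and absolute upper bounds on cardinalities violate the second. Other ways of constraining successors can be accommodated whenever they can express the created concepts and admit an analogue of Lemma~\ref{lem:star}.

\begin{thebibliography}{99}
\small

\bibitem{Baa17}
F.~Baader.
A new description logic with set constraints and cardinality constraints on role successors.
In \emph{Proc.\ FroCoS}, 2017.

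\bibitem{Baa19}
F.~Baader.
Expressive cardinality constraints on \ALCSCC{} concepts.
In \emph{Proc.\ ACM SAC}, 2019.

\bibitem{BBR20}
F.~Baader, B.~Bednarczyk, and S.~Rudolph.
Satisfiability and query answering in description logics with global and local cardinality constraints.
arXiv:2002.06072, 2020. Conference version in \emph{Proc.\ ECAI}, 2020.

\bibitem{BE17}
F.~Baader and A.~Ecke.
Extending the description logic \ALC{} with more expressive cardinality constraints on concepts.
In \emph{Proc.\ GCAI}, 2017.

\bibitem{BHLS17}
F.~Baader, I.~Horrocks, C.~Lutz, and U.~Sattler.
\emph{An Introduction to Description Logic}.
Cambridge University Press, 2017.

\bibitem{BGO14}
V.~B\'ar\'any, G.~Gottlob, and M.~Otto.
Querying the guarded fragment.
\emph{Logical Methods in Computer Science}, 10(2), 2014.

\bibitem{Bed21}
B.~Bednarczyk.
Lutz's spoiler technique revisited: A unified approach to worst-case optimal entailment of unions of conjunctive queries in locally-forward description logics.
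arXiv:2108.05680, 2021.

\bibitem{BR23}
B.~Bednarczyk and S.~Rudolph.
How to tell easy from hard: Complexities of conjunctive query entailment in extensions of \ALC.
\emph{Journal of Artificial Intelligence Research}, 78, 2023.

\bibitem{ELOS09}
T.~Eiter, C.~Lutz, M.~Ortiz, and M.~\v{S}imkus.
Query answering in description logics: The knots approach.
In \emph{Proc.\ WoLLIC}, 2009.

\bibitem{EOSTX12}
T.~Eiter, M.~Ortiz, M.~\v{S}imkus, T.-K.~Tran, and G.~Xiao.
Query rewriting for Horn-$\mathcal{SHIQ}$ plus rules.
In \emph{Proc.\ AAAI}, 2012.

\bibitem{GKV97}
E.~Gr\"adel, P.~G.~Kolaitis, and M.~Y.~Vardi.
On the decision problem for two-variable first-order logic.
\emph{Bulletin of Symbolic Logic}, 3(1):53--69, 1997.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{HN60}
F.~Harary and R.~Z.~Norman.
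Some properties of line digraphs.
\emph{Rendiconti del Circolo Matematico di Palermo}, 9:161--168, 1960.

\bibitem{HT00}
I.~Horrocks and S.~Tessaris.
A conjunctive query language for description logic ABoxes.
In \emph{Proc.\ AAAI}, 2000.

\bibitem{Lut08}
C.~Lutz.
The complexity of conjunctive query answering in expressive description logics.
In \emph{Proc.\ IJCAR}, 2008.

\bibitem{Pap81}
C.~H.~Papadimitriou.
On the complexity of integer programming.
\emph{Journal of the ACM}, 28(4):765--768, 1981.

\end{thebibliography}

\end{document}
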